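# Continuous boundary phase transitions with prescribed critical algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Zheng proposed that the critical point between two gapped boundaries $\mathcal C_A$ and $\mathcal C_B$ of a 2+1D topological order $\mathcal C$, if it exists, is described by the fiber product $A\times_{Z(F)}B$ determined by a defect $F$. In this work, we prove that such a critical point always exists on the lattice. For all $A$, $B$ and $F$, we construct a smooth path of translation-invariant nearest-neighbor boundary Hamiltonians. It is gapped on both sides of a single point, its ground state passes continuously from $\mathcal C_A$ to $\mathcal C_B$, and the algebra condensed at that point is exactly the fiber product. The same holds for multiphase points. Consequently, every condensable algebra in the center of a unitary fusion category is realized by a pure gapless ground state. The critical points are exactly solvable, fine-tuned and not conformal.

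## 1 Introduction

The gapped boundaries of a 2+1D topological order $\mathcal C$ are described by the Lagrangian algebras in the unitary modular tensor category (UMTC) $\mathcal C$ [KK, K]. The other condensable algebras are expected to describe gapless boundaries, and their inclusions are expected to describe phase transitions [JW, CW, BPSW]. Lin and Zheng [LZ] made the second expectation precise. They proposed that a transition between $\mathcal C_A$ and $\mathcal C_B$ driven by a 0+1D defect $F$ has the critical algebra $A\times_{Z(F)}B$, and they proved that this algebra is condensable.

These proposals leave open whether the transition exists. The lattice constructions of [BBST] produce new transitions from known ones. The obvious candidate for a given $F$, the Temperley–Lieb chain, has a first-order transition when $\dim F>2$ [ADW, BCLPV]. Evans and Jones [EJ] defined the algebra condensed in a lattice state. They proved abstractly that states with non-Lagrangian algebra exist, but without a Hamiltonian. Evans [E] computed this algebra for the critical Ising and Temperley–Lieb–Jones chains below index four. Conformal field theories with Haagerup symmetry have recently been constructed [Hu, Ar], while the question for a general unitary fusion category is listed as open in [GR].

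In this work, we solve the lattice existence problem for all $\mathcal C$, $A$, $B$ and $F$. We model the boundary by a chain with finite-dimensional local algebras, and we call the algebra of Evans and Jones the *condensate* of a state. Definitions are given in Section 3. "Invariant" always means translation-invariant.

**Theorem 1.1.** *Let $A,B$ be Lagrangian algebras in a UMTC $\mathcal C$, and let $F\neq0$ be a 0+1D defect between $\mathcal C_A$ and $\mathcal C_B$. There are a boundary chain of $\mathcal C$, a smooth path $h(t)$, $-1\le t\le1$, of invariant nearest-neighbor Hamiltonians, and a weak-$*$ continuous path of states $\omega_t$ with the following properties.*

1. *For $t\ne0$, the state $\omega_t$ is the only invariant ground state of $h(t)$, and it is gapped. It lies in the phase $\mathcal C_A$ for $t<0$ and in the phase $\mathcal C_B$ for $t>0$.*
2. *The state $\omega_0$ is a pure gapless ground state of $h(0)$. Its condensate is $A\times_{Z(F)}B$ as an algebra.*
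3. *The path conserves a $U(1)$ charge, and $\omega_0$ is the only neutral invariant ground state of $h(0)$.*

The string order parameters that disappear at the transition decay in $\omega_0$ with the exponent $3/2$, whatever the category (Proposition 5.5). We also prove the multiphase version proposed in [LZ, Remarks 2.4 and 2.5].

**Theorem 1.2.** *Take finitely many Lagrangian algebras $A_i$ and finitely many nonzero defects $F$ between them, forming a connected graph with at least one edge. Let $D$ be the limit of the diagram of cospans $A_i\to Z(F)\leftarrow A_j$. Then some invariant nearest-neighbor Hamiltonian $h_*$ has a pure gapless ground state $\omega_*$ with condensate $D$.*

*For every $i$, there is a smooth path of such Hamiltonians ending at $h_*$. Before the endpoint, the invariant ground state is unique, gapped and in the phase $\mathcal C_{A_i}$, and it converges to $\omega_*$.*

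**Theorem 1.3.** *Let $\mathcal C$ be a UMTC that has a Lagrangian algebra.*

1. *Every common condensable subalgebra of two Lagrangian algebras $A$ and $B$ is the critical condensate of a transition as in Theorem 1.1.*
2. *Every condensable algebra in $\mathcal C$ is the condensate of a pure invariant gapless ground state of an invariant nearest-neighbor Hamiltonian.*
3. *All gapped boundaries of $\mathcal C$ meet at a single critical point whose condensate is trivial.*

Our model is a categorical version of the Motzkin chains of [BCMNS, MS, ZAK]. We use the gap theorem of Andrei, Lemm and Movassagh [ALM] for the uncolored chain; colored chains are treated in [WL]. The idea that many separating loops suppress charged correlations appears in [E].

This paper is organized as follows. Section 2 gives the physical picture, and Section 3 fixes the setting. In Section 4, we define and solve the model. In Section 5, we compute the critical condensate. In Section 6, we construct the gapped phases and prove the theorems. Section 7 contains examples, and Appendix A proves a stability estimate.

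## 2 Physics of the critical point

Following [LZ], we picture the boundary near a transition as a mixture of domains separated by defects. An anyon condensed in $A$ can end in an $A$-domain. A closed defect line around this endpoint reduces its amplitude, unless the endpoint can be pulled through the defect. The endpoints that can be pulled through form the fiber product. We therefore look for a state in which every point is surrounded by infinitely many nested pairs of defects. When the nesting has finite depth, the outermost domain should determine a gapped phase.

In the Temperley–Lieb chain, defects reconnect, and the loop weight $\dim F$ controls the transition. We forbid reconnection. Each pair has a left member $\uparrow$ and a right member $\downarrow$, and it is created and annihilated only in this order. Defects move through empty sites $0$. The quantum dimensions can then be absorbed into the creation amplitude, so the positions of the defects follow the same Motzkin chain for every $F$.

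A parameter $q\le1$ controls the depth of nesting. For $q<1$, each boundary $A_i$ gives a zero-energy state, and a small two-site term selects any one of them. As $q\to1$, the depth diverges and these states merge.

**Remark 2.1.** The critical point is multicritical. We do not obtain a conformal field theory, nor a stable transition with one relevant direction in the sense of [CW]. Uniqueness at $t=0$ is claimed only among neutral states. We also do not claim that every continuous transition is of this form.

## 3 Preliminaries

### 3.1 Defects and fiber products

Let $A_i$ be finitely many Lagrangian algebras in $\mathcal C$, with repetitions allowed. We call the indices *colors*. The categories $\mathcal E_{ij}$ of defects between $\mathcal C_{A_i}$ and $\mathcal C_{A_j}$ form an indecomposable multi-fusion category $\mathcal E$, with unit $1=\bigoplus_i1_i$ and $Z(\mathcal E)\simeq\mathcal C$ [LZ, Section 3.3]. It is unitary (see [R, EJ]). We use its standard spherical duality and unitary half-braidings $e_Y:z\otimes Y\to Y\otimes z$ for $z\in\mathcal C$.

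By the definitions of the full center and the full centralizer,
$$\operatorname{Hom}_{\mathcal C}(z,A_i)=\operatorname{Hom}_{\mathcal E}(z,1_i),\qquad \operatorname{Hom}_{\mathcal C}(z,Z(F))=\operatorname{Hom}_{\mathcal E}(z\otimes F,F).$$
The multiplication of $A_i$ corresponds to the tensor product of morphisms. For $F\in\mathcal E_{ij}$, the two maps into $Z(F)$ are $u_i\mapsto u_i\otimes\mathrm{id}_F$ and $u_j\mapsto(\mathrm{id}_F\otimes u_j)e_F$.

We call $u=(u_i):z\to1$ *transparent to $Y$* if $(\mathrm{id}_Y\otimes u)e_Y=u\otimes\mathrm{id}_Y$. We then say the same of $u^*:1\to z$. Transparency passes to duals and direct sums. The limit $D$ in Theorem 1.2 is thus given, as an algebra, by
$$\operatorname{Hom}_{\mathcal C}(z,D)=\{u:z\to1\text{ transparent to }G\},\qquad G:=1\oplus\bigoplus_F(F\oplus F^\vee).\tag{3.1}$$
It is condensable [LZ, Theorem 4.5 and Remark 4.7]. Since the graph is connected, a nonzero $u$ in (3.1) has all its components nonzero.

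When $A_1\otimes_DA_2$ is indecomposable, the next lemma is contained in [LZ, Section 4].

**Lemma 3.1.** *Let $D$ be a condensable algebra embedded in $A_1$ and $A_2$. Then $D=A_1\times_{Z(F)}A_2$ for some nonzero $F\in\mathcal E_{12}$.*

*Proof.* The embeddings give an algebra homomorphism $u:D\to1$ in $\mathcal E$. Give $D$ its Frobenius structure $(m,\eta,\Delta,\epsilon)$ with $m\Delta=\mathrm{id}$ and $\epsilon\eta=\dim D$. A simple $Y\in\mathcal E_{12}$ carries two $D$-actions, $\mathsf l=u\otimes\mathrm{id}_Y$ and $\mathsf r=(\mathrm{id}_Y\otimes u)e_Y$. Consider the scalar $p_Y=\mathsf l(\mathrm{id}_D\otimes\mathsf r)(\Delta\eta\otimes\mathrm{id}_Y)$. The Frobenius relation gives
$$p_Y\mathsf l=\mathsf l(\mathrm{id}_D\otimes\mathsf r)(\Delta\otimes\mathrm{id}_Y)=p_Y\mathsf r.$$
Hence $p_Y=0$ unless $u$ is transparent to $Y$, in which case $p_Y=1$.

Surround $u_2$ by a loop labeled $Y$, and sum over all simple $Y$ with weights $\dim Y$. By the handle-slide identity, the result $u':D\to1$ is transparent to every object. It is therefore a morphism in $\mathcal C$, hence a multiple of $\epsilon$. The multiple is found by composing with $\eta$. Since $\sum_Y\dim Y\operatorname{Tr}(p_Y\mathrm{id}_Y)=(u_1\otimes u')\Delta\eta$, we obtain
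$$\sum_{Y:\ u\text{ transparent to }Y}(\dim Y)^2=\frac1{\dim D}\sum_Y(\dim Y)^2,\tag{3.2}$$
where $Y$ runs over the simple objects of $\mathcal E_{12}$.

Let $F$ be the direct sum of the $Y$ on the left. It is nonzero, and $D\subset D':=A_1\times_{Z(F)}A_2$. The algebras $D$ and $D'$ are transparent to the same simple objects of $\mathcal E_{12}$. By (3.2) they have the same dimension, so $D=D'$. ∎

### 3.2 Boundary chains

Let $X\in\mathcal E$ contain every simple object. The *boundary chain* $\mathfrak A$ is the C\*-inductive limit of the algebras $\mathfrak A_I=\operatorname{End}(X^{\otimes I})$ over finite intervals $I\subset\mathbb Z$. Chains of this kind describe the boundary operators of string-net models and the symmetric operators of anyon chains [JNPW, EJ]. Inserting the idempotents of $\operatorname{End}(1)$ between two sites gives projections that read the color of that *link*. We write $O_x$ for the translate of $O$ by $x$, and $(\mathcal H,\Omega)$ for the GNS representation of the state under discussion.

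For $0<\theta<1$, put
$$\|O\|_\theta=\|O\|+\sup_{r\ge0}e^{r^\theta}\operatorname{dist}(O,\mathfrak A_{[-r,r]}).$$
We call $O$ *quasi-local* if all these norms are finite. A set is *bounded* if it is bounded in each of them. A *density* is a self-adjoint quasi-local $h$. It defines the derivation $\delta_h=\sum_x[h_x,\cdot\,]$ and the dynamics $\tau_t=e^{it\delta_h}$.

An *invariant ground state* of $h$ is a minimizer of $\omega(h)$ among invariant states. It is *gapped* if, for some $\gamma>0$ and all local $O$,
$$\omega(O^*\delta_h(O))\ge\gamma\big(\omega(O^*O)-|\omega(O)|^2\big).\tag{3.3}$$
A *flow* is an automorphism generated in finite time by a bounded, piecewise continuous family of densities.

We use two standard facts [BMNS, NSY1]. The proof of the first needs only that the algebras of disjoint intervals commute. The second is a statement about Hilbert space operators.

**(L1)** Let $\theta<\theta'<1$. Consider a dynamics, possibly time-dependent and not invariant, whose terms have $\|\cdot\|_{\theta'}\le B$ about their sites. Truncating the terms and $O$ to $[-r,r]$ changes $\tau_t(O)$ by at most $Ce^{v|t|-r^\theta}\|O\|_{\theta'}$. The constants $C,v$ depend only on $B,\theta,\theta'$.

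**(L2)** There are real functions $f_0,f_1$, of size $O(e^{-|t|^\theta})$ for all $\theta<1$, with the following properties. We have $\int f_0=1$, and $\hat f_0$ is supported in $(-1,1)$. Let $H_s$ be a path of Hamiltonians with bounded continuous derivative, whose lowest eigenvalue is isolated by a gap at least $\gamma$. Then the unitaries generated by $\int f_1(\gamma t)e^{itH_s}H_s'e^{-itH_s}dt$ transport the ground space.

By (L1), flows preserve bounded sets. So does the *filter*
$$\Phi(O)=\int\gamma f_0(\gamma t)\,\tau_t(O)\,dt.$$

Fix a summand $X_0=1$ of $X$. Let $\varphi_i$ be the state in which every site lies in $1_i\subset X_0$. If $P_I$ is the corresponding projection, then $P_IOP_I=\varphi_i(O)P_I$ for $O\in\mathfrak A_I$. A state *lies in the phase* $\mathcal C_{A_i}$ if it equals $\varphi_i\circ\alpha$ for a flow $\alpha$.

### 3.3 The condensate of a state

We recall the constructions of [J, EJ]. For $z\in\mathcal C$, put $\mathfrak A^z_I=\operatorname{Hom}(X^{\otimes I},X^{\otimes I}\otimes z)$. We extend $\xi\in\mathfrak A^z_I$ to the left by $\mathrm{id}_X\otimes\xi$, and to the right by $(\mathrm{id}\otimes e_X)(\xi\otimes\mathrm{id}_X)$. The norm completion $\mathfrak A^z$ is an $\mathfrak A$-bimodule with inner product $\xi^*\zeta\in\mathfrak A$. Elements of $\mathfrak A_I^z$ commute with operators supported outside $I$.

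Since $X$ contains every simple object, $\mathrm{id}_{X\otimes z}=\sum_k\xi_k\xi_k^*$ for some $\xi_k:X\to X\otimes z$. Hence the product $\xi\xi'=(\xi\otimes\mathrm{id}_{z'})\xi'$ identifies $\mathfrak A^z\otimes_{\mathfrak A}\mathfrak A^{z'}$ with $\mathfrak A^{z\otimes z'}$.

Given a state $\omega$, let $\mathcal H^z$ be the Hilbert space obtained from $\mathfrak A^z$ and the form $\omega(\xi^*\zeta)$. Write $\xi\Omega$ for the class of $\xi$. An intertwiner $T:\mathcal H^z\to\mathcal H$ defines operators $T(\xi)$ on $\mathcal H$ by $T(\xi)O\Omega=T(\xi O\Omega)$. Intertwiners are multiplied by $(TT')(\xi\xi')=T(\xi)T'(\xi')$.

**Definition 3.2.** The state $\omega$ has *condensate* $D$ if there is a natural, unital and multiplicative isomorphism
$$\operatorname{Hom}_{\mathcal C}(z,D)\simeq\operatorname{Hom}_{\mathfrak A}(\mathcal H^z,\mathcal H).$$

Thus $D$ is the internal hom $[\mathcal H,\mathcal H]$. Taking $z=1$ shows that a state with connected condensate is pure.

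**Lemma 3.3.** *Suppose that in the state $\omega$ every site lies in a summand $Y\subset X$. If $u:z\to1$ is transparent to $Y$, then*
$$T_u(\xi\Omega)=(\mathrm{id}_{X^{\otimes I}}\otimes u)\xi\,\Omega,\qquad\xi\in\mathfrak A_I^z,$$
*defines an intertwiner. The map $u\mapsto T_u$ is natural, unital and multiplicative. If $u_i\ne0$ for a color $i$ of positive probability, then $T_u\neq0$.*

*Proof.* Enlarging $I$ moves $u$ across sites that lie in $Y$ when applied to $\Omega$. By transparency, the formula does not depend on $I$. The map is an intertwiner of norm at most $\|u\|$, and naturality, unitality and $T_uT_{u'}=T_{u\otimes u'}$ follow from the formula. Finally, $\langle\Omega,T_u((\mathrm{id}\otimes u^*)\Omega)\rangle$ is the average of $u_iu_i^*$ over the color of a link. ∎

For the same reason, if $y:1\to z$ is transparent to $Y$, the vector $y\Omega:=(\mathrm{id}_{X^{\otimes I}}\otimes y)\Omega$ does not depend on $I$.

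**Lemma 3.4.** *Every state in the phase $\mathcal C_{A_i}$ has condensate $A_i$.*

*Proof.* For $\varphi_i$, Lemma 3.3 embeds $\operatorname{Hom}(z,1_i)$ into the space of intertwiners. An intertwiner $T$ is determined by $T^*\Omega$, which is fixed by all $P_I$. For $\xi\in\mathfrak A^z_I$ we have $P_I\xi\Omega=P_I\xi P_I\Omega=y\Omega$ with $y:1_i\to z$. So the fixed vectors form a space of dimension at most $\dim\operatorname{Hom}(z,1_i)$, and the embedding is onto.

Write a flow as $\alpha=\lim_J\operatorname{Ad}U_J$, with $U_J$ generated by its truncations. A local $\xi$ commutes with distant operators, so (L1) and Duhamel's formula show that $U_J\xi U_J^*$ converges in norm. The limits extend $\alpha$ to bijections of all $\mathfrak A^z$. They are natural in $z$ and respect products and inner products. Hence $\omega$ and $\omega\circ\alpha$ have the same condensate. ∎

## 4 The Motzkin chain of defects

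### 4.1 The Hamiltonian and its ground spaces

Take $G$ as in (3.1), and set
$$X=X_0\oplus X_\uparrow\oplus X_\downarrow\oplus X_\bullet,\qquad X_0=1,\quad X_\uparrow=G,\quad X_\downarrow=G^\vee,$$
where $X_\bullet$ is the sum of all simple objects. Put $d_i=\sum_j\dim G_{ij}$, and note that $d_i>1$. Rescaling the standard coevaluation by $d_i^{-1/2}$ on $1_i$ gives an isometry $\cup:1\to G\otimes G^\vee$, which we call a *cup*.

A *word* $w$ on an interval $J$ has letters in $\{0,\uparrow,\downarrow\}$ and defines a summand $X_w\subset X^{\otimes J}$. Match $\uparrow$ and $\downarrow$ as opening and closing brackets. The unmatched letters form a word $\downarrow^a\uparrow^b$, and we call $s=(a,b)$ the *class* of $w$. Inserting a cup for each matched pair gives an isometry
$$\psi(w):X_s:=(G^\vee)^{\otimes a}\otimes G^{\otimes b}\longrightarrow X_w.$$

We also view $w$ as a path with heights $w(x)$ on the links, normalized to have minimum $0$. Let $\mathcal W_s$ be the set of words of class $s$. Its lowest element is $\ell=\downarrow^a0\cdots0\uparrow^b$. The words of class $(0,0)$ are the *Motzkin words*. For $0\le q\le1$, define a probability measure on $\mathcal W_s$ and an isometry by
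$$\mu_s(w)\propto q^{2\sum_x(w(x)-\ell(x))},\qquad\psi_s=\sum_{w\in\mathcal W_s}\mu_s(w)^{1/2}\psi(w).$$
Put $\Pi_J=\sum_s\psi_s\psi_s^*$. Our Hamiltonian is the two-site projection
$$h^q=1-\Pi_{\{0,1\}},\qquad H_J=\sum_{\{x,x+1\}\subset J}h^q_x.$$
It is smooth in $q$ and preserves the class of a word. We set $h_*=h^1$.

The *scalar chain* is the Hamiltonian on $(\mathbb C^3)^{\otimes J}$, without boundary terms, whose two-site term projects onto the span of
$$|{\uparrow}0\rangle-q|0{\uparrow}\rangle,\qquad|0{\downarrow}\rangle-q|{\downarrow}0\rangle,\qquad|{\uparrow\downarrow}\rangle-q|00\rangle.$$
These three moves connect each class. So the kernel is spanned by the vectors $\sum_w\mu_s(w)^{1/2}|w\rangle$.

**Theorem 4.1** ([ALM, Theorem 2.5]). *For each $0<q<1$, the smallest positive eigenvalue of the scalar chain is bounded below by a positive constant independent of $J$.*

**Proposition 4.2.** *Let $|J|\ge2$. For $0\le q\le1$, the projection onto the kernel of $H_J$ is $\Pi_J$. For each $q_0<1$ there is $\gamma>0$ with $H_J\ge\gamma(1-\Pi_J)$ for all $J$ and all $q\in[0,q_0]$.*

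*Proof.* We first make Theorem 4.1 uniform in $q$. It also holds at $q=0$, where the terms are commuting projections. Fix $q<1$. For three consecutive intervals, the gap implies that the scalar ground projections satisfy $\|\Pi_{12}\Pi_{23}-\Pi_{123}\|\to0$ as the middle length grows, uniformly in the outer lengths [KL]. Choose $m$ so that this norm is below $1/4$ whenever all three lengths lie in $[m,2m]$. These finitely many inequalities persist near $q$.

Cut $J$ into blocks with lengths in $[m,2m]$, and put $E=\sum_j(1-\Pi_{j,j+1})$. By [FNW, Lemma 6.3], $E^2\ge E/2$. The scalar Hamiltonian dominates a fixed multiple of $E$ and has the same kernel. By compactness, the scalar gap is at least some $\gamma_0\in(0,1]$ on $[0,q_0]$.

We now reduce $H_J$ to the scalar chain. The projections onto $X_\bullet$ commute with $H_J$, and a site in $X_\bullet$ costs energy at least $1$. So we may restrict to words.

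For each matched pair of $w$, consider the projection on $X_w$ that requires this pair, and all pairs inside it, to be in the range of $\cup$. These projections commute. A joint eigenspace is labeled by a set of *marked* pairs that is closed under passing to enclosed pairs. Call the other arrows *frozen*, and let $\kappa$ be the word they form. Inserting cups identifies the eigenspace with the subobject $X_\kappa^\circ\subset X_\kappa$ annihilated by $\cup^*$ at every adjacent $\uparrow\downarrow$ of $\kappa$.

In this decomposition, $H_J$ preserves $\kappa$ and acts trivially on $X_\kappa^\circ$. On marked words it is a sum of positive terms. There is one rank-one projection for each move, as in the scalar chain, with only marked pairs created or annihilated. In addition, each frozen pair $\uparrow\downarrow$ on neighboring sites costs energy $1$. If $\kappa=\downarrow^a\uparrow^b$, we obtain the scalar chain in the class $(a,b)$, and the kernel is the range of $\psi_{(a,b)}$.

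Otherwise, fix an adjacent $\uparrow\downarrow$ in $\kappa$. Consider the stretch of $m$ sites that starts after this $\uparrow$ and stops before the first frozen letter following this $\downarrow$, or at the end of $J$. Keep only the moves inside the stretch and the penalty for this pair. What remains is a direct sum of operators $H'+\pi$. Here $H'$ is the scalar chain in the class $(1,0)$, and $\pi$ projects onto words beginning with $\downarrow$.

Let $Z_k$ be the total weight of the Motzkin words of length $k$. Concatenation gives $Z_kZ_{m-1-k}\le Z_{m-1}$. So in the ground state of $H'$,
$$\langle\pi\rangle=\frac{Z_{m-1}}{\sum_{k<m}q^{2k}Z_kZ_{m-1-k}}\ge1-q^2.$$
Two projections $P,P'$ satisfy $P+P'\le1+\|PP'\|$. Applying this to $1-\pi$ and the ground projection of $H'$ gives $H'+\pi\ge\gamma_0(1-q)$. At $q=1$ we still have $\langle\pi\rangle>0$, so $H'+\pi$ has no kernel. ∎

### 4.2 The states for $q<1$

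In this subsection and in Section 6, constants are uniform for $q$ in compact subsets of $(0,1)$. Let $\psi_{s,j}$ be the restriction of $\psi_s$ to $(G^\vee)^{\otimes a}\otimes1_j\otimes G^{\otimes b}$. The word $\ell$ consists of a *flat part* between two *slopes*. We call the ends of the flat part the *corners*.

On $\ell^2(\mathbb N)$, define $\mathsf T(m,m')=q^{m+m'}$ for $|m-m'|\le1$, and zero otherwise. This operator is compact, symmetric, irreducible and aperiodic. Its top eigenvalue $\|\mathsf T\|$ is therefore simple and strictly dominant, with a positive unit eigenvector $\chi$. Let $\nu$ be the stationary law of heights given by
$$\nu(m_0,\dots,m_N)=\chi(m_0)\chi(m_N)\prod_k\mathsf T(m_{k-1},m_k)/\|\mathsf T\|.$$

**Lemma 4.3.**

1. *The $\mu_s$-probability that $w>\ell$ on $r$ given consecutive links is at most $Ce^{-r/C}$.*
2. *There are invariant states $\omega_{q,j}$ with the following property. If $O\in\mathfrak A_I$ and $I$ lies in the flat part at distance at least $r$ from the corners, then*
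$$\|\psi_{s,j}^*O\psi_{s,j}-\omega_{q,j}(O)\|\le C\|O\|e^{-r/C}.$$

*Proof.* (1) Suppose that a given run of $m$ links is a maximal run on which $w>\ell$. Lowering it by one gives another word of the same class. This map is injective and multiplies the weight by $q^{-2m}$. So the event has probability at most $q^{2m}$. Sum over the runs containing the given links.

(2) Decompose $\psi_{s,j}$ according to the letters outside $I$. The operator $O$ has no cross terms between these pieces. Suppose the outside letters have a zero of the height on each side of $I$. Then the piece contributes a scalar $\omega_j^{m,m'}(O)$, where $m,m'$ are the heights at the ends of $I$. This scalar is the expectation in the weighted superposition of the morphisms $\psi(\uparrow^mv\downarrow^{m'})|_{1_j}$, over those $v$ that give Motzkin words.

By (1), up to probability $Ce^{-r/C}$ the first and last zeros lie within $r/2$ of the corners. Between them, $w$ is a bridge with transfer operator $\mathsf T$. The spectral gap of $\mathsf T$ shows that the law of $(m,m')$ is within $Ce^{-r/C}$ of its law under $\nu$, in total variation. Define $\omega_{q,j}(O)$ as the $\nu$-average of $\omega_j^{m,m'}(O)$. ∎

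In particular, $\omega_{q,j}$ is the limit of the states defined by $\psi_{(0,0),j}$, and $\omega_{q,j}(h^q)=0$. A link at height $m$ lies inside $m$ nested cups. Given the heights, its color therefore has the law $\mathsf M^m(j,\cdot)$, where $\mathsf M(j,j')=\dim G_{jj'}/d_j$. The Markov matrix $\mathsf M$ is irreducible and aperiodic, with stationary law $\pi_i=d_i/\sum_jd_j$.

**Lemma 4.4.** *We have $\omega_{q,i}=\varphi_i\circ\alpha_q$ for a flow $\alpha_q$, whose generators are bounded uniformly for $q\le q_0<1$. Let $\Phi$ be the filter of $h^q$, with $\gamma$ as in Proposition 4.2. Then in the GNS representation of $\omega_{q,i}$,*
$$\Phi(O)\Omega=\omega_{q,i}(O)\Omega\qquad(O\in\mathfrak A).\tag{4.1}$$

*Proof.* Write $\psi=\psi_{(0,0),i}$. Apply (L2) to $H_J$ as the parameter runs from $0$ to $q$. The resulting unitary preserves classes. So it carries $\psi$ at parameter $0$ to $\psi$ at parameter $q$, up to a phase. By (L1), these evolutions converge to a flow as $J\uparrow\mathbb Z$.

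For (4.1) we may take $O\in\mathfrak A_I$. The finite-volume filter satisfies $\Phi_J(O)\psi=\Pi_JO\psi$. The class $(0,0)$ contributes $\psi(\psi^*O\psi)$. Only classes with $a,b\le4|I|$ can also contribute. If $a>0$, a contributing word agrees with a Motzkin word outside $I$, so it has no zero to the left of $I$. By Lemma 4.3(1), the $\mu_s$-probability of this tends to zero. The case $b>0$ is symmetric. Hence $\|\Phi_J(O)\psi-\psi(\psi^*O\psi)\|\to0$, which gives (4.1). ∎

**Lemma 4.5.** *As $q\to1$, the letters under $\nu$ become independent and uniform, and the height tends to infinity in probability.*

*Proof.* Write $\mathsf T=Q(1+\mathsf S+\mathsf S^*)Q$, where $Q$ is multiplication by $q^m$ and $\mathsf S$ is the shift. Then $\|\mathsf T\|\to3$. This forces $Q\chi-\chi$, $\mathsf S\chi-\chi$ and $\mathsf S^*\chi-\chi$ to tend to zero in norm. The probability of a word of length $N$ is $\|\mathsf T\|^{-N}$ times the expectation in $\chi$ of a fixed product of $Q$, $\mathsf S$ and $\mathsf S^*$. So it tends to $3^{-N}$. Asymptotic shift invariance also gives $\chi(m)\to0$ for each $m$. ∎

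## 5 The critical state

In this section $q=1$, and "transparent" means transparent to $G$. Call a state *critical* if it vanishes on all translates of $h_*$ and its letters are independent and uniform in $\{0,\uparrow,\downarrow\}$. By Lemma 4.5, every limit point of $\omega_{q,j}$ as $q\to1$ is critical.

### 5.1 The critical condensate

Give $\operatorname{Hom}(1,z)$ the inner product $\langle y,y'\rangle=\sum_i\pi_iy_i^*y_i'$. Surrounding $y$ by one normalized loop defines
$$\Theta y=(\cup^*\otimes\mathrm{id}_z)(\mathrm{id}_G\otimes e_{G^\vee})(\mathrm{id}_G\otimes y\otimes\mathrm{id}_{G^\vee})\cup.$$

**Lemma 5.1.** *The operator $\Theta$ is self-adjoint, with spectrum in $(-1,1]$. Its fixed vectors are exactly the transparent morphisms.*

*Proof.* Give $\operatorname{Hom}(G,G\otimes z)$ the trace inner product divided by $\sum_id_i$. The maps $\mathsf ly=e_G(y\otimes\mathrm{id}_G)$ and $\mathsf ry=\mathrm{id}_G\otimes y$ are isometries, and $\Theta=\mathsf l^*\mathsf r$. By sphericality, $\Theta^*$ is the loop operator of $G^\vee\simeq G$, so $\Theta^*=\Theta$.

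Now $\Theta y=\pm y$ holds if and only if $\mathsf ry=\pm\mathsf ly$. The plus sign is transparency. The minus sign forces $y=0$, since $\mathsf ly$ and $\mathsf ry$ both restrict to $y$ on $1\subset G$. ∎

**Lemma 5.2.** *For each local $\xi\in\mathfrak A^z$ there is a transparent $y(\xi):1\to z$ such that, for every critical state,*
$$\lim_{J\uparrow\mathbb Z}\Pi_J\xi\Omega=y(\xi)\Omega\quad\text{in }\mathcal H^z.$$

*Proof.* We have $\Pi_J\xi\Omega=\Pi_J\xi\Pi_J\Omega$, so components of $\xi$ involving $X_\bullet$ do not contribute. By linearity, assume that $\xi$ maps $X_v$ to $X_{v'}\otimes z$ for two words $v,v'$ on $I$. Let $\Delta,\Delta'$ be their height changes, and put $\Delta_0=\min(\Delta,\Delta')$. For $k\ge2|I|$, define
$$y_k=\big(\psi(\uparrow^{k-\Delta_0}v'\downarrow^k)^*\otimes\mathrm{id}_z\big)\,\xi\,\psi(\uparrow^{k-\Delta_0}v\downarrow^k).$$
These morphisms lie in the fixed finite-dimensional space $\operatorname{Hom}(G^{\otimes(\Delta-\Delta_0)},G^{\otimes(\Delta'-\Delta_0)}\otimes z)$.

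If $\Delta=\Delta'$, then $y_{k+1}=\Theta y_k$. By Lemma 5.1, $y_k$ converges to a transparent $y_\infty$.

If $\Delta\ne\Delta'$, the new cup and cap in $y_{k+1}$ do not form a loop. They move one $G$-leg of $y_k$ across $z$ and around to the other side. With unnormalized cups, this rotation preserves $\operatorname{Tr}(y^*y)$. The normalization multiplies each color component by at most $1/\min_id_i<1$. Hence $y_k\to0$.

Fix $k$, and write words on $J$ as $w_-vw_+$. Let $E$ be the event that $w_-$ has at least $k+|I|$ unmatched $\uparrow$ and $w_+$ has at least $k$ unmatched $\downarrow$. We use the same letter for its projection. By recurrence of the random walk, $\mathbb P(E)\to1$ as $J\uparrow\mathbb Z$. So we may replace $\xi$ by $\xi E$. We have
$$\psi_{s'}^*\xi E\psi_s=(|\mathcal W_s||\mathcal W_{s'}|)^{-1/2}\sum\psi(w_-v'w_+)^*\,\xi\,\psi(w_-vw_+).\tag{5.1}$$
The sum runs over $(w_-,w_+)\in E$ for which the two words have classes $s'$ and $s$. In each term, the cups internal to $w_\pm$ cancel. What remains is obtained from $y_k$ by tensoring with identities and composing with half-braidings, cups and their adjoints. So each term has norm at most $\|y_k\|$.

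Suppose $\Delta\neq\Delta'$. The sum has at most $\min(|\mathcal W_s|,|\mathcal W_{s'}|)$ terms. It is empty unless the entries of $s$ and $s'$ differ by at most $4|I|$. Thus $\|\Pi_J\xi E\Pi_J\|\le C_I\|y_k\|$. Letting $k\to\infty$ proves the claim with $y(\xi)=0$.

Suppose $\Delta=\Delta'$. Then $s=s'$ in (5.1), and the remaining cups are the same for both words. Replace $y_k$ by $y_\infty$. By transparency these cups now cancel too, and each term becomes $\mathrm{id}_{X_s}\otimes y_\infty$. Up to an error $\|y_k-y_\infty\|$, we get
$$\Pi_J\xi E\Pi_J=(\mathrm{id}\otimes y_\infty)\sum_s\mathbb P(v,E\mid s)\,\psi_s\psi_s^*.$$

It remains to show that $\mathbb P(v,E\mid s)\to3^{-|I|}$ in probability. Start two paths with different words on $I$. Use the same letters to the left of $I$, and couple the walks to the right so that they merge almost surely. The minimum over $J$ tends to $-\infty$, so it is eventually attained outside the finite set where the paths differ. The two classes then agree. Thus $s$ is asymptotically independent of the word on $I$. Since $\mathbb P(E)\to1$, the required convergence follows. Letting $k\to\infty$ gives $y(\xi)=3^{-|I|}y_\infty$. ∎

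**Theorem 5.3.** *There is exactly one critical state $\omega_*$. It is pure, its condensate is $D$, and $\omega_{q,j}\to\omega_*$ as $q\to1$ for every color $j$.*

*Proof.* For $z=1$, transparent morphisms are scalars because the graph is connected. Lemma 5.2 gives $\omega(\xi)=\lim_J\langle\Omega,\Pi_J\xi\Omega\rangle=y(\xi)$ for every critical $\omega$. This proves uniqueness, and hence convergence.

By (3.1) and Lemma 3.3, $u\mapsto T_u$ embeds $\operatorname{Hom}_{\mathcal C}(z,D)$ into $\operatorname{Hom}_{\mathfrak A}(\mathcal H^z,\mathcal H)$, compatibly with products. An intertwiner $T$ is determined by $T^*\Omega$, which is fixed by all $\Pi_J$. The projections $\Pi_J$ decrease. By Lemma 5.2, the range of their limit consists of vectors $y\Omega$ with $y$ transparent. Its dimension is at most $\dim\operatorname{Hom}_{\mathcal C}(z,D)$, so the embedding is onto. Since $D$ is connected, $\omega_*$ is pure. ∎

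### 5.2 Gaplessness, uniqueness and string order

Let $\sigma\in\mathfrak A_{\{0\}}$ equal $1$ on $X_\uparrow$, $-1$ on $X_\downarrow$, and $0$ elsewhere. All our Hamiltonians conserve $\sum_x\sigma_x$. An invariant state is *neutral* if the expectation of $(N^{-1}\sum_{x=1}^N\sigma_x)^2$ tends to zero.

**Proposition 5.4.** *The state $\omega_*$ is gapless. It is the only neutral invariant ground state of $h_*$.*

*Proof.* For $O=\sum_xf(x)\sigma_x$, the left side of (3.3) is at most $C\sum_x|f(x+1)-f(x)|^2$. The variance of $O$ is $\frac23\sum_x|f(x)|^2$. Slowly varying $f$ show that there is no gap.

Let $\omega$ be an invariant ground state. Then $\omega(\Pi_J)=1$, so the word on $J$ is uniform given its class. Between its first and last lowest links it is a uniform Motzkin word, say of length $m$. The expected number of lowest links is then $\sum_kZ_kZ_{m-k}/Z_m\le Z_{m+2}/Z_m$. This is bounded, since the ratio of consecutive Motzkin numbers tends to $3$. By invariance, a given link is almost surely not a global minimum of the infinite path.

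Exchanging $00$ and $\downarrow\uparrow$ preserves the class on $J$, unless the middle link is lowest in one of the two words. Letting $J\uparrow\mathbb Z$, we see that the law of the letters is invariant under this exchange. It is also invariant under the three moves, so it is exchangeable. By de Finetti's theorem it is a mixture of product laws $(p_0,p_\uparrow,p_\downarrow)$. The move $00\leftrightarrow\uparrow\downarrow$ gives $\mathbb E(p_0^2-p_\uparrow p_\downarrow)^2=0$, and neutrality gives $p_\uparrow=p_\downarrow$. So a neutral $\omega$ is critical. ∎

For $y:1\to z$, define the open string operator
$$\mathcal O_N(y)=(\mathrm{id}\otimes y^*)\,e_{X^{\otimes N}}\,(y\otimes\mathrm{id})\in\mathfrak A_{[1,N]}.$$
In the state $\varphi_i$ it has the constant expectation $y_i^*y_i$. Power-law correlations in colored Motzkin chains were found in [MGM].

**Proposition 5.5.** *Write $y=y_0+y_1$, with $y_0$ transparent and $y_1$ orthogonal to the transparent morphisms. Then*
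$$\omega_*(\mathcal O_N(y))=\langle y_0,y_0\rangle+\frac{3^{3/2}}{2\sqrt\pi}\Big\langle y_1,\frac{1+\Theta}{(1-\Theta)^3}y_1\Big\rangle N^{-3/2}+o(N^{-3/2}).$$
*The coefficient is positive unless $y_1=0$.*

*Proof.* The operator preserves words. In $\omega_{q,j}$, suppose the word on $[1,N]$ has class $(a,b)$ and lowest height $m$. Then $y$ lies inside $a$ loops, $y^*$ lies inside $b$ loops, and $m$ further loops surround both. The contribution is $\sum_i\mathsf M^m(j,i)(\Theta^by)_i^*(\Theta^ay)_i$. By Lemma 4.5,
$$\omega_*(\mathcal O_N(y))=\mathbb E\langle y,\Theta^{a+b}y\rangle.$$
There are $k+1$ classes with $a+b=k$. By the reflection principle, each has probability
$$\frac1\pi\int_{-\pi}^\pi\Big(\frac{1+2\cos t}3\Big)^N\sin((k+1)t)\sin t\,dt.$$
For an eigenvalue $|\vartheta|<1$ of $\Theta$, multiply by $(k+1)\vartheta^k$, sum over $k$, and apply Laplace's method at $t=0$. The formula follows from $\sum_k(k+1)^2\vartheta^k=(1+\vartheta)/(1-\vartheta)^3$. ∎

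## 6 The gapped phases

For $q<1$, all the states $\omega_{q,j}$ have zero energy. So do states supported on $\cdots\uparrow\uparrow\cdots$ or on $\cdots\downarrow\downarrow\cdots$. We now fix $i$ and select $\omega_{q,i}$.

For a two-letter word $v$, let $P^i_v$ project onto $X_v$ with the left link of color $i$. Put
$$V=V^{q,i}=q^2P^i_{\downarrow\uparrow}-P^i_{00}.$$
For $m\ge1$ we have $q^2\nu(m,m-1,m)=\nu(m,m,m)$, and the color of the left link has the same law in both cases. So only height zero contributes:
$$\omega_{q,j}(V)=-p\,\delta_{ij},\qquad p:=\nu(0,0,0)>0.\tag{6.1}$$
Thus a two-site operator detects the color of the outermost domain.

### 6.1 Comparison of Hamiltonians

Write $K\sim K'$ if $\delta_K=\delta_{K'}$ and $K-K'$ has the same expectation in all invariant states. Equivalent densities have the same invariant ground states and gaps. The relation is preserved by flows, and a density is equivalent to its translates.

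For an invariant state $\omega$, let $\mathcal N(\omega)$ be the space of densities $K$ with $K\Omega=0$. For such $K$, write $K\succeq0$ if both of the following hold:

- $\varphi(K)\ge0$ for every invariant state $\varphi$;
- $\sum_x\omega(O^*K_xO)\ge0$ for every quasi-local $O$.

The sum converges absolutely and equals $\omega(O^*\delta_K(O))$. Suppose $K^j\in\mathcal N(\omega)$ satisfy an operator inequality $\sum_{j,x}f_j(x)K^j_x\ge0$, with finitely many summable functions $f_j$. Summing over its translates gives $\sum_j(\sum_xf_j(x))K^j\succeq0$.

Put $n=1-P_{\{0\}}\in\mathcal N(\varphi_i)$.

**Lemma 6.1.** *Let $Y\in\mathcal N(\varphi_i)$ satisfy $Y\ge-\beta$ with $\beta\ge0$. Suppose $\operatorname{dist}(Y,\mathfrak A_{[-r,r]})\le\epsilon(r)$ for $r\ge r_0$, with $\epsilon$ decreasing. Then $Y\ge-\sum_xf(x)n_x$, where $f\ge0$ depends only on $\beta,r_0,\epsilon$, and*
$$\sum_xf(x)\le(2r_0+1)\beta+C\sum_{r\ge r_0}(r+1)\epsilon(r).$$

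*Proof.* Choose self-adjoint $O_r\in\mathfrak A_{[-r,r]}$ within $\epsilon(r)$ of $Y$, and put $Q_r=1-P_{[-r,r]}$. Then $\|O_r(1-Q_r)\|=\|O_r\Omega\|\le\epsilon(r)$. So $Y_r=Q_rO_rQ_r$ is within $3\epsilon(r)$ of $Y$. Therefore $Y_{r_0}\ge-(\beta+3\epsilon(r_0))Q_{r_0}$ and $Y_{r+1}-Y_r\ge-6\epsilon(r)Q_{r+1}$. Sum these inequalities and use $Q_r\le\sum_{|x|\le r}n_x$. ∎

We need gap stability with a threshold that is polynomial in the gap. The following is proved in Appendix A.

**Proposition 6.2.** *For every bounded set of densities there are $c_0,C>0$ with the following property. Let $K,R$ belong to the set, let $0<c<c_0$, and suppose $K\in\mathcal N(\varphi_i)$ and $K\succeq cn$. Then $K+c^{14}R$ has exactly one invariant ground state. It is gapped and equals $\varphi_i\circ\alpha'$, for a flow $\alpha'$ with $\|\alpha'(O)-O\|\le Cc\|O\|_{1/2}$.*

### 6.2 Selection of one phase

Put $\omega=\omega_{q,i}$, $\tilde n=\alpha_q^{-1}(n)$ and $W=\Phi(V)+p$. By Lemma 4.4 and (6.1), the densities $h^q$, $\tilde n$ and $W$ lie in $\mathcal N(\omega)$.

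**Lemma 6.3.** *There is $\lambda>0$ with $W+\lambda h^q\succeq\frac p4\tilde n$.*

*Proof.* Let $J=[-L,L]$, $r=L^{1/4}$ and $g(x)=e^{-|x|/\sqrt L}$. Define
$$Y=\sum_{|x|\le L/2}g(x)\big(W_x-\tfrac p2\tilde n_x\big).$$
We first show that $\Pi_JY\Pi_J\ge-O(L^{-\infty})$. We suppress errors of this order until the claim is proved.

By (L1), the filter in $W_x$ may be replaced by the filter of $H_J$. Thus $\Pi_JW_x\Pi_J=\Pi_J(V_x+p)\Pi_J$. The operator $V_x$ preserves words and link colors, and $j$ is the color of the lowest links in the range of $\psi_{s,j}$. So this compression is block diagonal in $(s,j)$.

Call $x$ *good* for the block $(s,j)$ if $j=i$ and $x$ lies in the flat part, farther than $r$ from both corners. In that case Lemma 4.3(2) and $\omega(\tilde n)=0$ give $\tilde n_x\psi_{s,j}=0$. There are only $O(L^2)$ blocks. Hence $\Pi_J\tilde n_x\Pi_J$ is bounded above by the projection onto the blocks for which $x$ is not good. This gives the following blockwise lower bounds for $W_x-\frac p2\tilde n_x$:

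- $0$, if $x$ is good, by (6.1);
- $-C$, if $x$ is within $r$ of a corner;
- $p/2$, for every other $x$.

The last bound holds on a flat part with $j\ne i$ by (6.1). On a slope, $V_x$ vanishes unless $w$ deviates from $\ell$ near $x$. In that case $w>\ell$ all the way to the corner, which is negligible by Lemma 4.3(1).

A corner $x_0$ with $|x_0|\ge L/4$ contributes a negligible amount, because $g$ is small there. Any other corner costs at most $Cr\,g(x_0)$. The adjacent slope, within distance $\sqrt L$ of $x_0$, gains at least $C^{-1}\sqrt L\,g(x_0)$. The gain is larger for large $L$, which proves the claim.

Since $\|Y\|\le CL$ and $H_J\ge\gamma(1-\Pi_J)$, we obtain
$$Y+L^6H_J\ge-O(L^{-\infty})-\frac{\|Y\|^2}{L^6\gamma-\|Y\|}\ge-CL^{-4}.$$
The left side lies in $\mathcal N(\omega)$. For $r'\ge2L$, its image under $\alpha_q$ is within $CL^7e^{-\sqrt{r'-L}}$ of $\mathfrak A_{[-r',r']}$. Apply Lemma 6.1 with $r_0=2L$, and sum over translates:
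$$\Big(\sum_{|x|\le L/2}g(x)\Big)\big(W-\tfrac p2\tilde n\big)+2L^7h^q+CL^{-3}\tilde n\succeq0.$$
The sum of the $g(x)$ is at least $1$, so a fixed large $L$ proves the lemma. ∎

**Theorem 6.4.** *There is a continuous function $\varepsilon_0:(0,1)\to(0,1]$ with the following property. For each color $i$ and $0<\varepsilon\le\varepsilon_0(q)$, the Hamiltonian $h^q+\varepsilon V^{q,i}$ has exactly one invariant ground state. This state is gapped and lies in the phase $\mathcal C_{A_i}$. It converges to $\omega_*$ as $q\to1$, uniformly in $\varepsilon\le\varepsilon_0(q)$.*

*Proof.* Write $h=h^q$. We use a local Schrieffer–Wolff expansion, as in [BDF]. We claim that for each $j\ge2$ there is a flow $\beta$, with generators of size $O(\varepsilon)$, such that
$$\beta(h+\varepsilon V)\sim h+\varepsilon W+\varepsilon^2W'+\varepsilon^jR.\tag{6.2}$$
Here $W'\in\mathcal N(\omega)$, and $W',R$ stay bounded as $\varepsilon\to0$.

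Consider a remainder $\varepsilon^jR$ with $j\ge1$, starting from $\varepsilon V$. With $\tau$ the dynamics of $h$, put
$$S=-\int\gamma f_0(\gamma t)\int_0^t\tau_{t'}(R)\,dt'\,dt.$$
Then $i\delta_h(S)=R-\Phi(R)$. Translating term by term gives $i\delta_S(h)\sim-i\delta_h(S)$. By Taylor's formula, applying $e^{i\varepsilon^j\delta_S}$ therefore replaces $\varepsilon^jR$ by $\varepsilon^j(\Phi(R)-\omega(R))$, up to equivalence and a remainder $\varepsilon^{j+1}R'$ with $R'$ bounded. The new term lies in $\mathcal N(\omega)$ by (4.1), and in the first step it is $\varepsilon W$. This proves (6.2) by induction.

Take $j=14$ and $K=h+\varepsilon W+\varepsilon^2W'$. Lemma 6.1, transported by $\alpha_q$, gives $W'\succeq-C\tilde n$. Since $h\ge0$, Lemma 6.3 shows that for small $\varepsilon$,
$$K=(1-\varepsilon\lambda)h+\varepsilon(W+\lambda h)+\varepsilon^2W'\succeq\tfrac{\varepsilon p}8\,\tilde n.$$
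Apply Proposition 6.2 to $\alpha_q(K)$ and $(8/p)^{14}\alpha_q(R)$, with $c=\varepsilon p/8$. It follows that the only invariant ground state of $h+\varepsilon V$ is $\varphi_i\circ\alpha'\circ\alpha_q\circ\beta$, and that this state is gapped.

On each fixed local algebra, the state differs from $\omega_{q,i}$ by $O(\varepsilon)$. All estimates are locally uniform in $q$. We can therefore choose $\varepsilon_0$ continuous, and so small that the difference has norm at most $1-q$ on $\mathfrak A_{[-m,m]}$ for $m\le1/(1-q)$. Convergence now follows from Theorem 5.3. ∎

### 6.3 Proofs of the main theorems

*Proof of Theorems 1.1 and 1.2.* Put $q(t)=1-t^2/2$. Choose a smooth even function $\varepsilon(t)$ that vanishes to infinite order at $0$ and satisfies $0<\varepsilon(t)\le\varepsilon_0(q(t))$ for $t\neq0$. By Theorems 5.3 and 6.4 and Proposition 5.4, the paths
$$h^{q(t)}+\varepsilon(t)V^{q(t),i}$$
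prove Theorem 1.2.

For Theorem 1.1, take $A_1=A$ and $A_2=B$. Use $i=1$ for $t\le0$ and $i=2$ for $t\ge0$. The resulting path is smooth, and we set $\omega_0=\omega_*$. Continuity of $\omega_t$ at $0$ is part of Theorem 6.4. At other points it follows from uniqueness, since limits of energy minimizers are minimizers. Part 3 is Proposition 5.4. ∎

*Proof of Theorem 1.3.* Part 1 follows from Lemma 3.1 and Theorem 1.1.

For part 2, let $D$ be condensable. The category $\mathcal C_D^{loc}$ is Witt equivalent to $\mathcal C$, so it has a Lagrangian algebra. This is a Lagrangian algebra $A$ of $\mathcal C$ containing $D$ [DMNO, Sections 3 and 5]. Apply part 1 with $B=A$.

For part 3, take representatives of the finitely many Lagrangian algebras, and take all simple objects of $\mathcal E$ as defects. A morphism transparent to all of $\mathcal E$ is a morphism in $Z(\mathcal E)$. So (3.1) gives $D=1$, and Theorem 1.2 applies. ∎

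## 7 Examples

**Example 7.1.** In $Z(Vec_{\mathbb Z_4})$, take $A=1\oplus e\oplus e^2\oplus e^3$ and $B=1\oplus e^2\oplus m^2\oplus e^2m^2$. Either simple defect has fiber product $1\oplus e^2$ [LZ, Section 4.2]. At our critical point, the $e^2$-string keeps long-range order. The strings of $e$, $e^3$, $m^2$ and $e^2m^2$ decay as $N^{-3/2}$.

**Example 7.2.** Let $\Gamma$ be a finite group. In $Z(Vec_\Gamma)$, take the boundaries at which the symmetry $\Gamma$ is completely broken and unbroken. There is one simple defect between them, of dimension $\sqrt{|\Gamma|}$, and (3.2) gives $D=1$. Its Temperley–Lieb chain is the $|\Gamma|$-state Potts chain, whose transition is first order for $|\Gamma|\ge5$. Theorem 1.1 gives a continuous transition driven by the same defect for every $\Gamma$.

**Example 7.3.** Let $\mathcal S$ be any unitary fusion category, for instance an extended Haagerup category. Take one color, $\mathcal E=\mathcal S$, and a tensor generator $F$. Then $h_*$ is an explicit two-site projection built from the cup of $1\oplus F\oplus F^\vee$. Its ground state $\omega_*$ is pure, and no nontrivial anyon of $Z(\mathcal S)$ is condensed in it.

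## Appendix A. Proof of Proposition 6.2

We follow the method of [BH], in the infinite-volume form of [NSY2], and keep track of $c$. Constants depend only on the bounded set.

We work in the GNS representation of $\varphi_i$. The vectors $O\Omega$, with $O$ quasi-local, are invariant under the dynamics of $K$. They therefore form a core for its Hamiltonian $H_0$. The commuting projections $n_x$ have joint kernel $\mathbb C\Omega$, so $H_0$ has a gap at least $c$.

For a finite interval $\Lambda$ and $0\le s\le1$, put
$$H_s=H_0+sc^{14}\sum_{x\in\Lambda}R_x,\qquad K^s_x=K_x+sc^{14}1_\Lambda(x)R_x.$$
Let $\tau^s$ be the dynamics of $H_s$, and let $\Phi_s$ be its filter with $\gamma=c/4$. Suppose that up to some value of $s$ the ground state is simple, with gap at least $c/4$. We show that the gap is then at least $c/2$. By continuity, this extends to all $s\le1$.

Let $U_s$ be given by (L2), and put $\alpha_s=\operatorname{Ad}U_s^*$. Because of the gap, $U_s\Omega$ is an eigenvector of every $\Phi_s(O)$. Also $\Phi_0(K_x)\Omega=0$. So we can choose a scalar such that
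$$Y_x=\alpha_s\Phi_s(K^s_x)-\Phi_0(K_x)-\text{scalar}$$
annihilates $\Omega$. A dynamics commutes with its own derivation, so filtering all the terms of a Hamiltonian does not change the derivation. If $E_s$ is the ground energy, we obtain
$$U_s^*(H_s-E_s)U_s\,O\Omega=\sum_x(K_x+Y_x)O\Omega.\tag{A.1}$$

We now estimate $Y_x$. Let $O$ be $K_x$ or $R_x$, and measure distances from $x$.

First, by (L1), $\tau_t^s(O)$ is within $Ce^{v|t|-\sqrt r}$ of the algebra of radius $r$. Hence $\sum_{x'}\|[R_{x'},\tau^0_t(O)]\|\le C(1+|t|)^2$. Duhamel's formula gives $\|\tau^s_t(O)-\tau^0_t(O)\|\le Cc^{14}(1+|t|)^3$, and therefore
$$\|\Phi_s(O)-\Phi_0(O)\|\le Cc^{11}.$$

Second, split the time integrals at $|t|=\sqrt r/2v$. This shows that $\Phi_s(O)$ and $c\int f_1(\gamma t)\tau^s_t(O)dt$ have norm at most $C$, and lie within $C\exp(-(c^2r)^{1/4})$ of the algebra of radius $r$.

Third, group $\lceil c^{-2}\rceil$ sites into one. On the grouped chain, the generator of $U_s$ has terms with $\|\cdot\|_{1/5}\le Cc^{14}c^{-1}c^{-2}=Cc^{11}$. So $\alpha_s$ changes $\Phi_s(O)$ by at most $Cc^{11}$. By (L1) on the grouped chain, $\alpha_s\Phi_s(O)$ lies within $C\exp(-(c^2r)^{1/7})$ of the original algebra of radius $r$.

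Together these give $\|Y_x\|\le Cc^{11}$. Taking the geometric mean of this bound and the tail bound, we get
$$\operatorname{dist}(Y_x,\mathfrak A_{[x-r,x+r]})\le Cc^{11/2}\exp\big(-\tfrac12(c^2r)^{1/7}\big).$$
Lemma 6.1 with $r_0=0$ yields
$$Y_x\ge-\sum_{x'}f(x'-x)n_{x'},\qquad\sum f\le Cc^{11/2}c^{-4}\le c/2\tag{A.2}$$
for small $c$. By (A.1), $U_s^*(H_s-E_s)U_s\ge\frac c2\sum_xn_x$ on the core. So the gap is at least $c/2$, as required.

Now set $s=1$ and let $\Lambda\uparrow\mathbb Z$. By (L1), $\alpha_1$ converges to a flow $\alpha'$, and the third estimate gives the stated bound on $\alpha'(O)-O$. The $Y_x$ converge to the translates of a single $Y\in\mathcal N(\varphi_i)$, which satisfies (A.2).

A density $h$ is equivalent to its image under its own filter. We have already seen that the derivations agree. For invariant $\varphi$, the derivative $\frac d{dt}\varphi(\tau_t(h))=i\sum_x\varphi(\tau_t([h_x,h]))$ vanishes, because the terms $x$ and $-x$ cancel. Therefore
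$$\alpha'(K+c^{14}R)\sim K+Y,\qquad K+Y\in\mathcal N(\varphi_i),\qquad K+Y\succeq\tfrac c2n.$$
The only invariant state with $\varphi(n)=0$ is $\varphi_i$. So $\varphi_i$ is the only invariant ground state of $K+Y$, and it satisfies (3.3) with $\gamma=c/2$ for all quasi-local $O$. Transporting by $\alpha'$ completes the proof. ∎

## References

[ADW] M. Aizenman, H. Duminil-Copin, S. Warzel, *Dimerization and Néel order in different quantum spin chains through a shared loop representation*, Ann. Henri Poincaré 21 (2020).

[ALM] R. Andrei, M. Lemm, R. Movassagh, *The spin-one Motzkin chain is gapped for any area weight $t<1$*, arXiv:2204.04517, version of May 2026.

[Ar] C. Arhancet, *Haagerup symmetries of the $E_8$ theory and conformal nets at central charge eight*, arXiv:2611.03560.

[BBST] L. Bhardwaj, L. Bottini, S. Schäfer-Nameki, A. Tiwari, *Lattice models for phases and transitions with non-invertible symmetries*, arXiv:2405.05964.

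[BCLPV] M. Blakeney, L. Corcoran, M. de Leeuw, B. Pozsgay, E. Vernier, *Temperley–Lieb integrable models and fusion categories*, arXiv:2510.19902.

[BCMNS] S. Bravyi, L. Caha, R. Movassagh, D. Nagaj, P. Shor, *Criticality without frustration for quantum spin-1 chains*, Phys. Rev. Lett. 109 (2012).

[BDF] S. Bachmann, W. De Roeck, M. Fraas, *The adiabatic theorem and linear response theory for extended quantum systems*, Comm. Math. Phys. 361 (2018).

[BH] S. Bravyi, M. Hastings, *A short proof of stability of topological order under local perturbations*, Comm. Math. Phys. 307 (2011).

[BMNS] S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, *Automorphic equivalence within gapped phases of quantum lattice systems*, Comm. Math. Phys. 309 (2012).

[BPSW] L. Bhardwaj, D. Pajer, S. Schäfer-Nameki, A. Warman, *Hasse diagrams for gapless SPT and SSB phases with non-invertible symmetries*, SciPost Phys. 19 (2025).

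[CW] A. Chatterjee, X.-G. Wen, *Holographic theory for continuous phase transitions: emergence and symmetry protection of gaplessness*, Phys. Rev. B 108 (2023).

[DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. Reine Angew. Math. 677 (2013).

[E] D. Evans, *Critical Ising and Temperley–Lieb–Jones states: cone Haag duality and the trivial algebra object*, arXiv:2611.27892.

[EJ] D. Evans, C. Jones, *An operator algebraic approach to fusion category symmetry on the lattice*, arXiv:2507.05185.

[FNW] M. Fannes, B. Nachtergaele, R. Werner, *Finitely correlated states on quantum spin chains*, Comm. Math. Phys. 144 (1992).

[GR] T. Gannon, B. Rayhaun, *Hypergroup symmetry in relative quantum field theories and chiral algebras*, arXiv:2606.05279.

[Hu] T.-C. Huang, *Haagerup conformal field theory at central charge eight*, arXiv:2610.14441.

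[J] C. Jones, *DHR bimodules of quasi-local algebras and symmetric quantum cellular automata*, Quantum Topol. 15 (2024).

[JNPW] C. Jones, P. Naaijkens, D. Penneys, D. Wallick, *Local topological order and boundary algebras*, arXiv:2307.12552.

[JW] W. Ji, X.-G. Wen, *Categorical symmetry and noninvertible anomaly in symmetry-breaking and topological phase transitions*, Phys. Rev. Research 2 (2020).

[K] L. Kong, *Anyon condensation and tensor categories*, Nucl. Phys. B 886 (2014).

[KK] A. Kitaev, L. Kong, *Models for gapped boundaries and domain walls*, Comm. Math. Phys. 313 (2012).

[KL] M. Kastoryano, A. Lucia, *Divide and conquer method for proving gaps of frustration free Hamiltonians*, J. Stat. Mech. (2018) 033105.

[LZ] H. Lin, H. Zheng, *Fiber product of condensable algebras and critical points of boundary phase transitions*, arXiv:2610.12079.

[MGM] V. Menon, A. Gu, R. Movassagh, *Symmetries, correlation functions, and entanglement of general quantum Motzkin spin-chains*, arXiv:2408.16070.

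[MS] R. Movassagh, P. Shor, *Supercritical entanglement in local systems: counterexample to the area law for quantum matter*, Proc. Natl. Acad. Sci. USA 113 (2016).

[NSY1] B. Nachtergaele, R. Sims, A. Young, *Quasi-locality bounds for quantum lattice systems, I*, J. Math. Phys. 60 (2019).

[NSY2] B. Nachtergaele, R. Sims, A. Young, *Stability of the bulk gap for frustration-free topologically ordered quantum lattice systems*, Lett. Math. Phys. 114 (2024).

[R] D. Reutter, *Uniqueness of unitary structure for unitarizable fusion categories*, Comm. Math. Phys. 397 (2023).

[WL] F. Wang, M. Lemm, *All colored Motzkin chains are gapped for any area weight $t<1$*, arXiv:2612.00117.

[ZAK] Z. Zhang, A. Ahmadain, I. Klich, *Novel quantum phase transition from bounded to extensive entanglement*, Proc. Natl. Acad. Sci. USA 114 (2017).
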